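\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{parskip,amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\DC}{DC}

\title{Traveling waves of the liquid bin model\\ and the speed of the infinite bin model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the liquid bin model of Ramassamy and Terlat from finitely many rules to an arbitrary finite measure of rules. We classify its traveling waves and prove convergence to the slowest one, whose speed is given by a min-max formula. We then show that the infinite bin model is never slower than the liquid model with the same rules, and that the ratio of the two speeds is $1+O(m^{-1/2})$, where $m$ is the smallest move and the implied constant is absolute. This proves the conjectured convergence of speeds in the hydrodynamic limit. For finitely many rules at scale $s$, the error has exact order $s^{-1/2}$ on the walls where the liquid speed is not differentiable, and is exponentially small elsewhere once rounding is accounted for. For general measures, the speeds converge when there is a density at the origin, and may fail to do so otherwise. Finally we prove that the regions indexed by Dyck paths are contractible and that every cyclic order of cursor jumps occurs.
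\end{abstract}

\section{Introduction}

The infinite bin model is a particle system due to Foss and Konstantopoulos \cite{FK}, closely tied to longest paths in random directed graphs; see the survey \cite{FKMR}. Its speed is rarely known explicitly. Ramassamy and Terlat \cite{RT} studied a deterministic limit of it, the liquid bin model, with finitely many rules. They proved exponential convergence to a unique stationary evolution, computed its speed, and conjectured that this is the limit of the speeds of the particle systems. In this article we treat arbitrary measures of rules, and we prove the conjecture with the optimal rate.

\subsection{The two models}

Let $\mu$ be a probability measure on $\ZZ_{>0}$. In the \emph{infinite bin model}, particles are stored in bins indexed by $\ZZ$, a bin being allowed to hold infinitely many of them. The non-empty bins form a half-line, whose right end is the \emph{front}. At each step one draws $\xi$ with law $\mu$, finds the $\xi$-th particle from the right, and creates a new particle one bin further right. By \cite[Theorem 1.1]{MR}, the position of the front after $n$ steps, divided by $n$, converges almost surely to a constant $v_\mu$ which does not depend on the initial configuration.

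For the liquid model, $\mu$ may be any non-zero finite measure on $(0,\infty)$. We call it a \emph{rule measure} and write
\[
F(x)=F_\mu(x):=\mu((0,x]),\qquad q:=F(\infty),\qquad a:=\inf\operatorname{supp}\mu .
\]
Let $y_k(t)\in[0,\infty]$ be the amount of liquid at time $t$ in the bins of index at least $k$. An \emph{evolution} is a family $(y_k(t))_{k\in\ZZ,\,t\ge0}$, non-increasing in $k$, such that $y_k(0)\to\infty$ as $k\to-\infty$ and
\begin{equation}\label{eq:dyn}
y_k(t)=y_k(0)+\int_0^tF(y_{k-1}(r))\,dr .
\end{equation}
Every initial configuration gives rise to one, by monotone iteration of \eqref{eq:dyn} starting from $y_k(0)+qt$. For $\mu=\sum_{i=1}^Np_i\delta_{a_i}$ this is the model of \cite{RT}, in the form of their car model. We say that an evolution \emph{has a front} if $y_k(0)=0$ for large $k$, and we then label the bins so that this holds for all $k\ge0$. The \emph{passage times} are
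\[
t_k(x):=\min\{t\ge0\mid y_k(t)\ge x\},\qquad x>0 .
\]
A \emph{traveling wave} of period $T>0$, or of speed $1/T$, is a non-zero non-decreasing function $y:\RR\to[0,\infty)$ such that
\begin{equation}\label{eq:wave}
y(t)=\int_{-\infty}^tF(y(r+T))\,dr .
\end{equation}
It defines the stationary evolution $y_k(t)=y(t-kT)$. A wave is convex and unbounded, so it has an inverse function $u:(0,\infty)\to\RR$.

\subsection{Properties of the liquid bin model}

For a non-decreasing function $h:(0,\infty)\to\RR$, set
\begin{equation}\label{eq:V}
Jh(x):=\frac1x\int\bigl(1+h(x)-h(b)\bigr)_+\,\mu(db),\qquad V=V(\mu):=\inf_h\,\sup_{x>0}Jh(x).
\end{equation}
We will see that $V$ is positive, that it is finite if and only if $F(x)/x$ is bounded, and that there is no traveling wave when $V=\infty$. Our first main result is the following.

\begin{theorem}\label{thm:waves}
Let $\mu$ be a rule measure with $V<\infty$.
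\begin{enumerate}
\item If $a>0$, a traveling wave of speed $W$ exists if and only if $W=V$. If $a=0$, it exists if and only if $W\ge V$. In both cases, the wave of a given speed is unique up to translation.
\item Let $T=1/V$ and let $u$ be the inverse of the wave of speed $V$. For every evolution with a front and every $x>0$, as $k\to\infty$,
\[
t_{k+1}(x)-t_k(x)\to T\qquad\text{and}\qquad t_k(x)-t_k(1)\to u(x)-u(1).
\]
\item If $a>0$, there is a constant $C=C(\mu)$ such that, for every evolution with a front and some $c_\infty\in\RR$ depending on it,
\[
|t_k(x)-kT-u(x)-c_\infty|\le C\Bigl(1-\frac{F(2a)}q\Bigr)^kx\qquad(k\ge1,\ x\ge a).
\]
\end{enumerate}
\end{theorem}

For finitely many rules, this recovers Theorems 1.2 and 3.11 of \cite{RT}, with their rate $1-p_1/q$ replaced by $1-F(2a_1)/q$. It also settles the uniqueness question raised in \cite[Section 1.2]{RT} for infinitely many rules with summable rates: when $V<\infty$, the stationary evolution is unique exactly when the rules stay away from $0$.

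We recall some notation from \cite{RT} for the case $\mu=\sum_{i=1}^Np_i\delta_{a_i}$. The set of parameters $(\underline a,\underline p)$ with $0<a_1<\dots<a_N$ and $p_i>0$ is denoted by $P^{2N}$. Put $q_i=p_1+\dots+p_i$, $u_i=u(a_i)$, $z_1=T$, and $z_i=u_i-u_{i-1}$ for $i\ge2$. The graph $\Gr(\underline a,\underline p)$ on $\{1,\dots,N\}$ has an edge $(i,j)$, $i<j$, when $u_j-u_i<T$. It belongs to the set $\DC_N$ of \emph{downward closed} graphs, those in which an edge $(i,j)$ forces all edges $(i',j')$ with $i\le i'<j'\le j$. These graphs are in bijection with Dyck paths. The \emph{region} $P_G$ consists of the parameters with graph $G$. On $P_G$ the period equals an explicit rational function \cite[Theorem 1.3]{RT}, which we denote by $T_G(\underline a,\underline p)$; see \eqref{eq:TG}. The \emph{$i$-th cursor} marks the end of the first $a_i$ units of liquid, counted from the right. In the stationary evolution it changes bin at the times $u_i+kT$.

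\begin{theorem}\label{thm:regions}
Let $N\ge1$.
\begin{enumerate}
\item On the whole of $P^{2N}$ we have $V=\max_{G\in\DC_N}1/T_G$.
\item The map $(\underline a,\underline p)\mapsto(\underline z,\underline p)$ is a homeomorphism from $P^{2N}$ onto $\RR_{>0}^{2N}$ which sends every region to a convex set. Hence every region is contractible, as is every non-empty intersection of closures of regions.
\item Every total cyclic order on $\{1,\dots,N\}$ is the order of the cursor jumps for some parameters with a connected graph.
\end{enumerate}
\end{theorem}

Items (ii) and (iii) resolve Open question 1.4 and Conjecture 1.8 of \cite{RT}.

\subsection{The speed of the infinite bin model}

Our second main result compares the two models without any passage to a limit.

\begin{theorem}\label{thm:compare}
Let $\mu$ be a probability measure on $\ZZ_{>0}$ and let $m$ be the smallest element of its support. Then
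\[
V(\mu)\le v_\mu\le\Bigl(1+\frac{1+\sqrt{2m+1}}m\Bigr)V(\mu).
\]
\end{theorem}

Let now $\xi$ have law $\mu$ on $(0,\infty)$. When $a>0$, let $\mu^{(s)}$ be the law of $\lfloor s\xi\rfloor$. For finitely many rules, Terlat showed that the infinite bin model with law $\mu^{(s)}$, sped up by $s$ and with particles of mass $1/s$, converges to the liquid model on compact time intervals (see \cite[Section 1.1]{RT}). The speed of this rescaled process is $s\,v_{\mu^{(s)}}$. The next statement contains Conjecture 1.1 of \cite{RT}.

\begin{corollary}\label{cor:conj}
If $a>0$, then $1\le s\,v_{\mu^{(s)}}/V(\mu)\le1+\sqrt{2/(as)}+O(1/(as))$ for $as\ge2$, with an absolute implied constant.
\end{corollary}

The exponent $1/2$ cannot be improved. In fact the order of the error detects the walls.

\begin{theorem}\label{thm:walls}
Let $(\underline a,\underline p)\in P_G$ with $q_N=1$. There exist $c,C>0$ such that the following holds for all large $s$.
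\begin{enumerate}
\item If $V:P^{2N}\to\RR$ is differentiable at $(\underline a,\underline p)$, then
\[
0\le T_G(\lfloor sa_1\rfloor,\dots,\lfloor sa_N\rfloor,\underline p)-1/v_{\mu^{(s)}}\le Ce^{-cs}.
\]
In particular $s\,v_{\mu^{(s)}}-V=O(1/s)$.
\item Otherwise, $cs^{-1/2}\le s\,v_{\mu^{(s)}}-V\le Cs^{-1/2}$.
\end{enumerate}
\end{theorem}

When $a=0$, the leading bins hold a bounded number of particles and the law of large numbers does not apply to them. In order to keep the moves positive we round up, and let $\mu^{[s]}$ be the law of $\lceil s\xi\rceil$. Set $\underline\ell=\liminf_{x\to0}F(x)/x$ and $\overline\ell=\limsup_{x\to0}F(x)/x$.

\begin{theorem}\label{thm:general}
For every probability measure $\mu$ on $(0,\infty)$,
\[
e\,\underline\ell\le V(\mu)\le\liminf_{s\to\infty}s\,v_{\mu^{[s]}}\le\limsup_{s\to\infty}s\,v_{\mu^{[s]}}\le\max\bigl(V(\mu),\,e\,\overline\ell\,\bigr).
\]
In particular $s\,v_{\mu^{[s]}}\to V(\mu)$ whenever $F(x)/x$ has a limit in $[0,\infty]$ as $x\to0$. Without this assumption the conclusion can fail: there is a measure with $V(\mu)<53$ and $\limsup s\,v_{\mu^{[s]}}\ge54$.
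\end{theorem}

We do not identify the constant in front of $s^{-1/2}$ on the walls, nor the exact limit points when $e\overline\ell>V$.

\subsection{Relation to earlier work}

For the uniform law on $(0,1]$ and the standard exponential law we have $V=e$. Theorem~\ref{thm:general} then gives back the asymptotics of Aldous and Pitman \cite{AP} for uniform moves and of Newman \cite{Ne} for Barak--Erd\H os graphs. In these two cases Mallein and Ramassamy \cite{MR} also obtained the correction of Brunet--Derrida type \cite{BD}, which we do not address. The limiting speed there is determined by the tip of the system, whereas Theorem~\ref{thm:general} also covers $V>e\overline\ell$, where it depends on the bulk. Velocity selection for rank-dependent branching Brownian motions is studied in \cite{GS,Me}, and fronts joining two equilibria in unidirectional lattice equations are studied in \cite{HK}.

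The recursion for passage times, its monotonicity and the idea of a contraction come from \cite[Section 3]{RT}. Formula \eqref{eq:V} is an analogue of the min-max formula of Hadeler and Rothe \cite{HR}, and the comparison of steepness goes back to \cite{KPP}. The bound $V\ge e\underline\ell$ is a classical oscillation criterion for delay equations \cite{GL}. Lemma~\ref{lem:identity} is the standard comparison of policies in average-cost dynamic programming \cite{Pu}. In the coordinates $\underline z$, the regions are those attached to unit interval orders \cite{SS}, and Theorem~\ref{thm:regions}(iii) uses the transfer map of \cite{AJVR}.

\subsection*{Organization of the paper}
Section~\ref{sec:operator} introduces the operator which maps the passage times of one bin to those of the next. We prove Theorem~\ref{thm:waves} in Section~\ref{sec:waves} and Theorem~\ref{thm:regions} in Section~\ref{sec:finite}. In Section~\ref{sec:compare} we show that the same operator governs the particle system, and deduce Theorems~\ref{thm:compare} and~\ref{thm:walls}. Section~\ref{sec:general} contains the proof of Theorem~\ref{thm:general}.

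\section{The passage time operator}\label{sec:operator}

In this section we fix a rule measure $\mu$ and a point $x_0$ with $F(x_0)>q/2$, and we collect the deterministic tools used later. Derivatives of convex or concave functions are right derivatives.

\subsection{Definition and first properties}

A \emph{profile} is a non-decreasing function $f:(0,\infty)\to\RR$ whose negative part is $\mu$-integrable. The function $t\mapsto\int(t-f(b))_+\,\mu(db)$ is then convex, has derivative $\mu(\{f\le t\})$, and increases from $0$ to $\infty$. For $x>0$ we define $\Lambda f(x)$ by
\begin{equation}\label{eq:Lambda}
\int\bigl(\Lambda f(x)-f(b)\bigr)_+\,\mu(db)=x .
\end{equation}
The following facts are read off from the definition. The function $\Lambda f$ is concave, with derivative $1/\mu(\{f\le\Lambda f(x)\})\ge1/q$. If $f\le g$ holds $\mu$-almost everywhere, then $\Lambda f\le\Lambda g$. For $\lambda>0$, $c\in\RR$ and $F(b)>0$,
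\begin{equation}\label{eq:basic}
\Lambda(\lambda f+c)(x)=\lambda\,\Lambda f(x/\lambda)+c,\qquad\Lambda f(x)\le f(b)+x/F(b).
\end{equation}
Finally, $\sup Jh\le W$ if and only if $h$ is a profile and $\Lambda(h/W)\ge(h+1)/W$.

For an evolution with a front and $k\ge0$, Fubini's theorem turns \eqref{eq:dyn} into
\[
y_k(t)=\int(t-t_{k-1}(b))_+\,\mu(db),\qquad\text{that is,}\qquad t_k=\Lambda t_{k-1}.
\]
In the same way, the inverses of the waves of period $T$ are exactly the profiles with $\Lambda u=u+T$. For such a profile $J(u/T)\equiv1/T$. Thus \emph{every wave has speed at least $V$}.

\begin{lemma}\label{lem:V}
Let $\ell^*=\sup_{x>0}F(x)/x$.
\begin{enumerate}
\item We have $\ell^*\le V\le e\ell^*$.
\item If $F_\nu(x)\le F_\mu(\lambda x)$ for all $x$, then $V(\nu)\le\lambda V(\mu)$.
\item If $\sup Jh<W$, then $\sup J(\min(h,M))<W$ for $M$ large enough.
\end{enumerate}
\end{lemma}

\begin{proof}
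(i) The integrand in \eqref{eq:V} is at least $1$ for $b\le x$, and
\begin{equation}\label{eq:Jlog}
J\log(x)=\frac1x\int_0^{ex}\frac{F(r)}r\,dr .
\end{equation}
(ii) The integrand is non-negative and non-increasing in $b$. It therefore suffices to use the test function $h(\lambda\,\cdot)$ for $\nu$.

(iii) We may assume that $h$ is unbounded above. Truncation increases the integrand by at most $\one_{h(x)>M-1}$. So $Jh(x)$ increases by at most $q\one_{h(x)>M-1}/x$, which tends to $0$ uniformly as $M\to\infty$.
\end{proof}

\subsection{Comparing two evolutions}

The next lemma extends \cite[Lemma 3.7]{RT}.

\begin{lemma}[Monotonicity]\label{lem:order}
Let $f$ and $g$ be continuous, strictly increasing profiles, unbounded above. If $f-g$ is non-decreasing, then so is $\Lambda f-\Lambda g$.
\end{lemma}

\begin{proof}
Fix $x>0$, and define $\phi_f$ by $f(\phi_f)=\Lambda f(x)$ and $\phi_g$ likewise. By assumption,
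\[
\int(f(\phi_g)-f(b))_+\,\mu(db)\ge\int(g(\phi_g)-g(b))_+\,\mu(db)=x .
\]
Hence $\phi_f\le\phi_g$, and $(\Lambda f)'(x)=1/F(\phi_f)\ge1/F(\phi_g)=(\Lambda g)'(x)$.
\end{proof}

Consider an evolution with a front and $k\ge0$. By \eqref{eq:dyn}, the content $y_{k-1}-y_k$ of a bin does not decrease with time. Moreover $y_k$ stays at $0$ as long as $y_{k-1}<a$. Therefore
\begin{equation}\label{eq:gap}
y_k(t)>0\quad\Longrightarrow\quad y_{k-1}(t)\ge y_k(t)+a .
\end{equation}

\begin{lemma}[Averaging]\label{lem:kernel}
Let $t_k$ and $\tilde t_k$ be the passage times of two evolutions with a front, and let $d_k=t_k-\tilde t_k$. For $k\ge1$ and $x>0$ there is a probability measure $Q_{k,x}$ such that $d_k(x)=\int d_{k-1}\,dQ_{k,x}$ and
\begin{equation}\label{eq:kernel}
\frac{\one_{(0,x+a]}\,\mu}q\le Q_{k,x}\le\frac{\one_{(0,3\max(x,x_0)]}\,\mu}{F(x+a)} .
\end{equation}
For every $\eps>0$ there is $C_\eps=C_\eps(\mu)$ such that $\int b\,Q_{k,x}(db)\le\eps x+C_\eps$.
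\end{lemma}

\begin{proof}
Let $w(b)\in[0,1]$ be the slope of the chord of $r\mapsto r_+$ between $t_k(x)-t_{k-1}(b)$ and $\tilde t_k(x)-\tilde t_{k-1}(b)$. When these two points coincide, take the right derivative. Subtracting the two instances of \eqref{eq:Lambda} gives
\[
\int w(b)\,\bigl(d_k(x)-d_{k-1}(b)\bigr)\,\mu(db)=0 .
\]
By \eqref{eq:gap}, $w=1$ on $(0,x+a]$, a set of positive mass. Put $\bar x=\max(x,x_0)$. By \eqref{eq:basic}, $t_k(x)\le t_{k-1}(\bar x)+2\bar x/q$, while $t_{k-1}$ has slope at least $1/q$. The same holds for $\tilde t$, so $w=0$ beyond $3\bar x$. We let $Q_{k,x}$ be $w\mu$, normalized. Its mean is at most $3x_0$ for $x\le x_0$. For $x\ge x_0$ its mean is at most $\frac2q\int_{(0,3x]}b\,\mu(db)$, which is $o(x)$ by dominated convergence.
\end{proof}

\section{Traveling waves}\label{sec:waves}

This section is devoted to the proof of Theorem~\ref{thm:waves}. We first construct a wave of speed $V$, then classify all the waves, and finally prove convergence.

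\subsection{The slowest wave}

Let $t_k^*$ be the passage times of the evolution with $y_k(0)=\infty$ for $k<0$ and $y_k(0)=0$ for $k\ge0$. Thus $t_0^*(x)=x/q$.

\begin{proposition}\label{prop:exist}
Assume that $V<\infty$. Then $t_k^*-t_k^*(x_0)$ converges pointwise to the inverse $u$ of a wave of period $T=1/V$, and $t_{k+1}^*(x_0)-t_k^*(x_0)\to T$.
\end{proposition}

\begin{proof}
The function $t_1^*-t_0^*$ is non-negative and non-decreasing. By Lemma~\ref{lem:order}, so is every $t_{k+1}^*-t_k^*$. Put $f_k=t_k^*-t_k^*(x_0)$. For $x\ge x_0$, the sequence $f_k(x)$ increases. It is bounded, because $t_{k-1}^*\le t_k^*$ implies $f_k'(x)\le1/F(x)$. For $x\le x_0$ it decreases. Let $u$ be the limit, possibly equal to $-\infty$ at some points.

Since $\Lambda f_k(x_0)=t_{k+1}^*(x_0)-t_k^*(x_0)\ge0$, equation \eqref{eq:Lambda} gives $\int(f_k)_-\,d\mu\le x_0$. Hence $u_-$ is integrable. By dominated convergence, $\int(t-f_k)_+\,d\mu\to\int(t-u)_+\,d\mu$ for all $t$, so that $\Lambda f_k\to\Lambda u$ pointwise. Set $T=\Lambda u(x_0)$. Passing to the limit in $f_{k+1}=\Lambda f_k-\Lambda f_k(x_0)$ shows that $u$ is finite and $\Lambda u=u+T$. Moreover $t_k^*(x_0)/k\to T$.

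Let $W>V$. By Lemma~\ref{lem:V}(iii), there is $h\le0$ with $\sup Jh\le W$. By induction $t_k^*\ge(h+k)/W$, whence $T\ge1/W$. So $T\ge1/V>0$, and $u$ is the inverse of a wave. As no wave is slower than $V$, we get $T=1/V$.
\end{proof}

\subsection{Uniqueness and faster waves}

\begin{proposition}\label{prop:unique}
Two waves with the same period are translates of each other.
\end{proposition}

\begin{proof}
Call them $y$ and $\tilde y$, with period $T$ and inverses $u$ and $\tilde u$, and let $d=u-\tilde u$. We have $u'(x)=1/F(y(u(x)+T))$, and the argument of $F$ lies in $[x,x+qT]$. Hence $|d'(x)|\le\mu((x,x+qT])/F(x_0)^2$ for $x\ge x_0$. This bound is integrable, so after a translation we may assume that $d(x)\to0$ as $x\to\infty$. Since waves are $q$-Lipschitz, $y(t)-\tilde y(t)\to0$ as $t\to\infty$.

Let $\delta=\sup_{x\ge x_0}|d(x)|$. Fix $x\ge x_0$ and put $t=\max(u(x),\tilde u(x))$. Both waves have slope at least $F(x_0)$ above level $x$. Therefore
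\[
F(x_0)|d(x)|\le|y(t)-\tilde y(t)|\le\int_t^\infty|F(y(r+T))-F(\tilde y(r+T))|\,dr\le\int_{(x,\infty)}|d|\,d\mu\le\delta\,(q-F(x_0)).
\]
As $F(x_0)>q/2$, this forces $\delta=0$. So $y=\tilde y$ on a half-line $[t_0,\infty)$. By \eqref{eq:wave}, equality extends to $[t_0-T,\infty)$, and by induction to $\RR$.
\end{proof}

\begin{lemma}\label{lem:compact}
Assume that $a=0$. Let $\mu_n$ be rule measures of mass $q$ converging weakly to $\mu$. If $\mu_n$ has a wave of period $T_n$ and $T_n\to T\in(0,\infty)$, then $\mu$ has a wave of period $T$.
\end{lemma}

\begin{proof}
Translate the waves so that they equal $1$ at time $0$. They are $q$-Lipschitz, so a subsequence converges locally uniformly to a non-decreasing function $y\ge0$ with $y(0)=1$. By weak convergence and Fatou's lemma,
\[
F(y(t+T)-)\le y'(t)\le F(y(t+T))\qquad\text{for almost every }t .
\]
Since $F(x-)>0$ for every $x>0$, the function $y$ is strictly increasing where it is positive, and $y(-\infty)=0$. In particular the two bounds agree for almost every $t$, and \eqref{eq:wave} follows.
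\end{proof}

\begin{proposition}\label{prop:fast}
If $a=0$ and $V\le W<\infty$, there is a wave of speed $W$.
\end{proposition}

\begin{proof}
For $0<r\le1/n$, let $\mu_{n,r}$ be obtained from $\mu$ by moving all the mass of $(0,1/n]$ to the point $r$. By Lemma~\ref{lem:V}, $V(\mu_{n,r})$ is finite and continuous in $r$, is at most $V$ for $r=1/n$, and is at least $F(1/n)/r$. Hence $V(\mu_{n,r_n})=W$ for some $r_n$. Apply Proposition~\ref{prop:exist} to $\mu_{n,r_n}$, then Lemma~\ref{lem:compact}.
\end{proof}

\subsection{Convergence}

\begin{proof}[Proof of Theorem~\ref{thm:waves}]
We start with (ii). By Proposition~\ref{prop:exist} it holds for $t_k^*$, so it suffices to show that $d_k=t_k-t_k^*$ converges pointwise to a constant. The function $d_0$ is concave, non-negative and non-decreasing. By Lemma~\ref{lem:order}, every $d_k$ is non-negative and non-decreasing. Choose $\gamma>0$ such that $d_0(x)-\gamma x$ is bounded above. For $R>0$, set
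\[
\gamma_k=2^{-k}\gamma,\quad M_k=\sup_{x>0}\,(d_k(x)-\gamma_kx),\quad e_k(b)=M_k+\gamma_kb-d_k(b),\quad\Delta_k=\frac1q\int_{(0,R]}e_k\,d\mu .
\]
We have $M_k\ge0$ and $e_k\ge0$, and \eqref{eq:Mk} below shows inductively that $M_k$ is finite. For $x\ge R$, Lemma~\ref{lem:kernel} with $\eps=1/2$ gives
\[
d_{k+1}(x)\le M_k+\gamma_k(x/2+C_{1/2})-\Delta_k .
\]
For $x\le R$ we use $d_{k+1}(x)\le d_{k+1}(R)$. Altogether,
\begin{equation}\label{eq:Mk}
M_{k+1}\le M_k+\gamma_k(C_{1/2}+R)-\Delta_k .
\end{equation}
Hence $M_k$ converges to a limit $M$, and $\Delta_k\to0$ for every $R$. Given $x$, take $R=3\max(x,x_0)$. The upper bound in \eqref{eq:kernel} yields $|d_{k+1}(x)-M_k|\le\gamma_kR+q\Delta_k/F(x+a)$. Thus $d_k(x)\to M$, which proves (ii).

Suppose that $a>0$. A wave of period $T'$ with inverse $\tilde u$ vanishes for $t\le\tilde u(a)-T'$, so it defines an evolution with a front. By (ii), $T'=T$. Together with Propositions~\ref{prop:exist}, \ref{prop:unique} and~\ref{prop:fast}, this proves (i).

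For (iii), translate the wave so that it vanishes at time $0$, and apply Lemma~\ref{lem:kernel} to $d_k=t_k-u-kT$. Put $\theta=1-F(2a)/q$ and $\rho=\one_{(0,2a]}\mu/q$. For $x\ge a$, the measure $Q_{k,x}-\rho$ is non-negative and has mass $\theta$. Define $c_0=d_0(a)$ and $c_k=c_{k-1}+\int(d_{k-1}-c_{k-1})\,d\rho$. Then
\[
d_k(x)-c_k=\int(d_{k-1}-c_{k-1})\,d(Q_{k,x}-\rho).
\]
If $\theta=0$, then $d_k=c_1$ on $[a,\infty)$ for all $k\ge1$. Otherwise take $\eps=\theta/2$. By \eqref{eq:gap}, the slopes of $t_0$ and $u$ on $[a,\infty)$ lie in $[0,1/F(2a)]$. By induction, $|d_k(x)-c_k|\le\alpha_k+\beta_kx$ on $[a,\infty)$, where
\[
\alpha_0=0,\qquad\beta_k=(\theta/2)^k/F(2a),\qquad\alpha_k=\theta\alpha_{k-1}+C_\eps\beta_{k-1}.
\]
Thus $\alpha_k=O(\theta^k)$ and $|c_{k+1}-c_k|\le\alpha_k+2a\beta_k=O(\theta^k)$, with constants depending only on $\mu$. This gives (iii) with $c_\infty=\lim c_k$.
\end{proof}

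\section{Finitely many rules}\label{sec:finite}

In this section $\mu=\sum_{i=1}^Np_i\delta_{a_i}$. We prove Theorem~\ref{thm:regions} and locate the points at which $V$ is not differentiable.

\subsection{Straightening the regions}

The equation $\Lambda u=u+T$ at the atoms reads
\begin{equation}\label{eq:az}
a_i=\sum_{j=1}^Np_j\,(z_1+u_i-u_j)_+,\qquad1\le i\le N .
\end{equation}
Rather than solving it for $\underline z$, we regard it as a formula for $\underline a$.

\begin{proof}[Proof of Theorem~\ref{thm:regions}(ii) and (iii)]
Given any $(\underline z,\underline p)\in\RR_{>0}^{2N}$, put $u_i=z_1+\dots+z_i$ and define $\underline a$ by \eqref{eq:az}. Then $0<a_1<\dots<a_N$. The function $y(t)=\sum_jp_j(t+z_1-u_j)_+$ satisfies $y(u_i)=a_i$, hence $y'(t)=F(y(t+z_1))$. So it is a wave of period $z_1$ for $(\underline a,\underline p)$. By Theorem~\ref{thm:waves}(i), the continuous map $(\underline z,\underline p)\mapsto(\underline a,\underline p)$ is a bijection onto $P^{2N}$, inverse to the map in the statement. It is a homeomorphism by invariance of domain.

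The region $P_G$, which is non-empty by \cite[Theorem 4.10]{RT}, corresponds to the conditions $z_{i+1}+\dots+z_j<z_1$ for the edges $(i,j)$ of $G$ and $z_{i+1}+\dots+z_j\ge z_1$ for the non-edges. This set is convex. Closures and intersections of convex sets are convex, so (ii) follows.

For (iii), place distinct points $\vartheta_1,\dots,\vartheta_N$ on $\RR/\ZZ$ in the prescribed cyclic order. Let $z_1=1$, and for $i\ge2$ let $z_i\in(0,1)$ represent $\vartheta_i-\vartheta_{i-1}$. Choose any $\underline p$ and define $\underline a$ by \eqref{eq:az}. Every pair $(i-1,i)$ is an edge, so the graph is connected. Up to a common shift, cursor $i$ jumps at the times congruent to $\vartheta_i$ modulo $1$.
\end{proof}

By \cite[Proposition 1.7]{RT} and the discussion following it, a connected graph is determined by the jump order, and the orders giving $G$ are the circular extensions of the partial order $Z'_G$ defined there. So (iii) proves \cite[Conjecture 1.8]{RT}.

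\subsection{The speed as a maximum}

For $G\in\DC_N$, let $b_G(i)$ be the largest $j$ such that $j=i$ or $(i,j)$ is an edge. Consider the Markov chain which jumps from $i$ to $j\le b_G(i)$ with probability $p_j/q_{b_G(i)}$. It can reach $1$ from every state. So it has a unique invariant law $\pi^G$, whose support is the connected component of $1$ in $G$. Put $\psi_i=\pi_i^G/q_{b_G(i)}$.

By \cite[Theorem 4.5]{RT}, $T_G$ is the value of $U_1$ in the unique solution of the linear system $a_i=\sum_{j\le b_G(i)}p_j(U_i-U_j+U_1)$. Multiplying by $\psi_i$ and summing over $i$, we get
\begin{equation}\label{eq:TG}
T_G(\underline a,\underline p)=\sum_i\psi_ia_i .
\end{equation}

\begin{lemma}\label{lem:identity}
For $f,g\in\RR^N$,
\[
\sum_i\psi_i\sum_jp_j(g_i-f_j)_+=\sum_i\pi_i^G(g_i-f_i)+R_G(g,f),
\]
where
\[
R_G(g,f):=\sum_i\psi_i\Bigl(\sum_{j\le b_G(i)}p_j(f_j-g_i)_++\sum_{j>b_G(i)}p_j(g_i-f_j)_+\Bigr)\ge0 .
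\]
\end{lemma}

\begin{proof}
For $j\le b_G(i)$, write $(g_i-f_j)_+=g_i-f_j+(f_j-g_i)_+$. Then use the invariance of $\pi^G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regions}(i)]
By \eqref{eq:az}, \eqref{eq:TG} and Lemma~\ref{lem:identity},
\begin{equation}\label{eq:TGT}
T_G=T+R_G(\underline u+T,\underline u)\ge T ,
\end{equation}
and the remainder vanishes for $G=\Gr(\underline a,\underline p)$.
\end{proof}

We call a pair $i<j$ \emph{critical} if $u_j=u_i+T$ and $i$ lies in the component of $1$ in $\Gr(\underline a,\underline p)$.

\begin{lemma}\label{lem:critical}
The function $V$ is differentiable at $(\underline a,\underline p)$ if and only if there is no critical pair.
\end{lemma}

\begin{proof}
Let $G=\Gr(\underline a,\underline p)$. If there is no critical pair, the component of $1$ and its edges are locally constant, by continuity of $\underline z$. So $T=T_G$ near the point.

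Suppose that $(i,j)$ is critical. Increase $z_1$ by $\eps$, keeping the other $z_l$ and $\underline p$ fixed. By \eqref{eq:az}, $\underline a$ moves by $O(\eps)$. By \eqref{eq:TGT}, $T_G-T$ becomes at least $\psi_ip_j\eps$. The non-negative function $T_G-T$ thus vanishes at the point and grows linearly along a curve issued from it, so it is not differentiable there. As $T_G$ is smooth, neither is $T=1/V$.
\end{proof}

\section{Comparison with the infinite bin model}\label{sec:compare}

In this section $\mu$ is a probability measure on $\ZZ_{>0}$. We show that the passage times of the particle system satisfy the recursion of Section~\ref{sec:operator}, evaluated at random arguments.

\subsection{An exact recursion}

Let $\Pi$ be a Poisson point process of intensity $dt\,\mu(db)$. A point $(t,b)$ stands for a move $\xi=b$ performed at time $t$. We start with infinitely many particles in the bins $k\le0$ and none in the others. The number $Y_k(t)$ of particles in the bins of index at least $k$ is then infinite for $k\le0$, and
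\begin{equation}\label{eq:Y}
Y_k(t)=\#\{(r,b)\in\Pi\mid r\le t,\ b\le Y_{k-1}(r-)\}\qquad(k\ge1).
\end{equation}
Let $\tau_k(x)=\min\{t\ge0\mid Y_k(t)\ge x\}$. In particular $\tau_0=0$.

\begin{lemma}\label{lem:recursion}
For every $k\ge1$ there is a random walk $(S_k(j))_{j\ge0}$, started at $0$ and with standard exponential steps, such that
\begin{equation}\label{eq:recursion}
\int\bigl(\tau_k(j)-\tau_{k-1}(b)\bigr)_+\,\mu(db)=S_k(j),\qquad\text{that is,}\qquad\tau_k(j)=\Lambda\tau_{k-1}(S_k(j))\qquad(j\ge1).
\end{equation}
Moreover $\EE\tau_k(j)/k\to1/v_\mu$ for every $j$, and $\EE\tau_K(1)/K\le1/v_\mu$ for every $K$.
\end{lemma}

The walks $S_k$ are not independent of each other. We will only use their individual laws.

\begin{proof}
The simple counting process $Y_k$ has the compensator
\[
\int_0^tF(Y_{k-1}(r))\,dr=\int(t-\tau_{k-1}(b))_+\,\mu(db),
\]
which is continuous and, by induction on $k$, unbounded. By the time-change theorem \cite[Theorem 7.4.I]{DV}, its values at the jump times of $Y_k$ form a Poisson process of rate $1$. This is \eqref{eq:recursion}. By \eqref{eq:basic}, all the $\tau_k(j)$ are integrable.

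By definition of the speed, $\tau_k(1)/k\to1/v_\mu$ almost surely. At time $\tau_k(1)$ we have $Y_l=0$ for all $l>k$, and replacing $Y_k$ by $\infty$ from then on can only increase these $Y_l$. By the strong Markov property, $\tau_{nK}(1)$ therefore dominates a sum of $n$ independent copies of $\tau_K(1)$. This gives $\EE\tau_K(1)/K\le1/v_\mu$. With Fatou's lemma, we obtain $\EE\tau_k(1)/k\to1/v_\mu$. Finally $\tau_k(1)\le\tau_k(j)\le\tau_{k+j}(1)$, since all the bins behind the front are non-empty.
\end{proof}

\subsection{Universal bounds}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
Let $T=1/V(\mu)$ and let $u$ be the inverse of the wave. By \eqref{eq:recursion} and Jensen's inequality,
\[
\int\bigl(\EE\tau_k(j)-\EE\tau_{k-1}(b)\bigr)_+\,\mu(db)\le j ,
\]
which means that $\EE\tau_k(j)\le\Lambda(\EE\tau_{k-1})(j)$. By induction, $\EE\tau_k(j)\le u(j)-u(m)+kT$ for all integers $j\ge m$. Hence $1/v_\mu\le T$.

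We turn to the upper bound. The wave $\int(t+T-u(b))_+\,\mu(db)$ is positive exactly for $t>u(m)-T$, so $u(0+)=u(m)-T$. Since $u$ is concave, it follows that
\begin{equation}\label{eq:chord}
u(x')\ge u(x)-\frac Tm\,(x-x')_+\qquad\text{for all }x\ge m\text{ and }x'>0 .
\end{equation}
Fix $\lambda\in(0,1)$ and set
\[
c_k=\inf_{j\ge m}\,\bigl(\tau_k(j)-\lambda u(j)\bigr),\qquad M_k=\sup_{j\ge0}\,\bigl(\lambda j-S_k(j)\bigr).
\]
The variable $M_k$ is distributed as the stationary waiting time in a queue with Poisson arrivals of rate $1$ and constant service time $\lambda$. By the Pollaczek--Khinchine formula \cite{As}, $\EE M_k=\lambda^2/(2(1-\lambda))$. Since $\tau_1=S_1$ and $u(j)/j\to1$, the same formula with a larger $\lambda$ shows that $c_1$ is integrable. By \eqref{eq:recursion}, \eqref{eq:basic} and \eqref{eq:chord}, for $j\ge m$ and $k\ge2$,
\[
\tau_k(j)\ge c_{k-1}+\lambda T+\lambda u\bigl(S_k(j)/\lambda\bigr)\ge c_{k-1}+\lambda T+\lambda u(j)-\frac TmM_k .
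\]
Thus $c_k\ge c_{k-1}+\lambda T-TM_k/m$. Taking expectations and using Lemma~\ref{lem:recursion},
\[
\frac1{v_\mu}\ge T\Bigl(\lambda-\frac{\lambda^2}{2m(1-\lambda)}\Bigr).
\]
For $\lambda=1-(2m+1)^{-1/2}$, the bracket equals $(m+1-\sqrt{2m+1})/m$. Its inverse is $(m+1+\sqrt{2m+1})/m$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conj}]
For $b\ge a$ we have $(1-\frac1{as})\,sb\le\lfloor sb\rfloor\le sb$. Lemma~\ref{lem:V}(ii) then gives $V(\mu)\le sV(\mu^{(s)})\le V(\mu)/(1-\frac1{as})$. Apply Theorem~\ref{thm:compare} to $\mu^{(s)}$, for which $m=\lfloor as\rfloor$.
\end{proof}

\subsection{The effect of the walls}

We now prove Theorem~\ref{thm:walls}. The quantities $T$ and $u_i$ refer to the fixed parameters $(\underline a,\underline p)$, and the process is run with the law $\mu^{(s)}$. Write $A_i=\lfloor sa_i\rfloor$, $v=v_{\mu^{(s)}}$ and $\underline\tau_k=(\tau_k(A_i))_{1\le i\le N}$, and let
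\[
D_k(i,j)=\tau_k(A_i)-\tau_{k-1}(A_j).
\]
We take $s$ large enough for the $A_i$ to be distinct and positive. Constants depend only on $(\underline a,\underline p)$. Apply Lemma~\ref{lem:identity} to \eqref{eq:recursion}, take expectations and sum over $k$. By Lemma~\ref{lem:recursion}, for every $H\in\DC_N$,
\begin{equation}\label{eq:deficit}
T_H(\underline A,\underline p)-\frac1v=\lim_{K\to\infty}\frac1K\sum_{k=1}^K\EE R_H(\underline\tau_k,\underline\tau_{k-1}).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:walls}(i)]
By Lemma~\ref{lem:critical} there is $\delta>0$ with the following property: for $i$ in the support of $\pi^G$, the number $u_i+T-u_j$ is at least $\delta$ if $j\le b_G(i)$, and at most $-\delta$ otherwise. Put
\[
d_k(i)=\tau_k(A_i)-s(u_i+kT),\qquad\omega_k=\max d_k-\min d_k,\qquad\eta_k=\max_i|S_k(A_i)-sa_i|/p_1 .
\]
The function $\Lambda\tau_{k-1}$ is $1/p_1$-Lipschitz, so $\tau_k(A_i)$ is within $\eta_k$ of $\Lambda\tau_{k-1}(sa_i)$. We now subtract $s$ times \eqref{eq:az} from the equation defining $\Lambda\tau_{k-1}(sa_i)$, as in the proof of Lemma~\ref{lem:kernel}. This shows that $\Lambda\tau_{k-1}(sa_i)-s(u_i+kT)$ is a convex combination of the $d_{k-1}(j)$. The weight of $j=1$ is at least $p_1$, because that term is positive in both equations. Consequently
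\[
\omega_k\le(1-p_1)\omega_{k-1}+2\eta_k,\qquad|D_k(i,j)-s(u_i+T-u_j)|=|d_k(i)-d_{k-1}(j)|\le\omega_{k-1}+\eta_k .
\]
By the choice of $\delta$, it follows that $R_G(\underline\tau_k,\underline\tau_{k-1})\le(\omega_{k-1}+\eta_k-\delta s)_+/p_1$.

Now $\omega_{k-1}+\eta_k$ is at most $(1-p_1)^{k-1}\omega_0$ plus a combination of $\eta_1,\dots,\eta_k$ with deterministic non-negative coefficients, whose sum is at most $\Gamma=1+2/p_1$. The $\eta_l$ all have the same law. By convexity and Chernoff's bound, for all large $k$,
\[
\EE R_G(\underline\tau_k,\underline\tau_{k-1})\le\EE(\Gamma\eta_1-\delta s/2)_+/p_1\le Ce^{-cs}.
\]
We conclude with \eqref{eq:deficit} and the equality $T_G(\underline A,\underline p)=sT+O(1)$, which follows from \eqref{eq:TG}.
\end{proof}

For the second part we need a lower bound on fluctuations.

\begin{lemma}\label{lem:anti}
There is $c>0$ such that $\EE|D_k(i,j)|\ge c\sqrt s$ for all $i<j$, all $k\ge3$ and all large $s$.
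\end{lemma}

\begin{proof}
Let $n=\min(A_1,A_j-A_{j-1})$, which is of order $s$. Consider the stopping times $\sigma=\tau_{k-1}(A_j-n)$ and $\sigma'=\tau_{k-1}(A_j)$. A bin holds at least $A_1$ particles by the time the next bin receives its first one. So $Y_{k-2}\ge A_j$ from time $\sigma$ on. Call a move \emph{small} if $b\le A_j$. After time $\sigma$, every small move increases all of $Y_1,\dots,Y_{k-1}$, whatever its exact value.

Let $\mathcal G$ be generated by $\Pi$ with the values of the small moves after $\sigma$ erased, their times being kept. Then $Y_k(\sigma)$, $\sigma'$ and the number $n'$ of small moves in $(\sigma,\sigma']$ are $\mathcal G$-measurable. For $r\in(\sigma,\sigma']$ we have $A_{j-1}\le Y_{k-1}(r-)<A_j$, so $Y_k$ jumps exactly at the moves with $b\le A_{j-1}$. Given $\mathcal G$, the increment $Y_k(\sigma')-Y_k(\sigma)$ is therefore binomial with parameters $n'$ and $q_{j-1}/q_j\in(0,1)$. Hence $\EE|Y_k(\sigma')-A_i|\ge c\,\EE\sqrt{n'}$. The interval $(\sigma,\sigma']$ contains the first $n$ moves after $\sigma$, so $n'$ dominates a binomial variable with parameters $n$ and $q_j$. Thus $\EE|Y_k(\sigma')-A_i|\ge c'\sqrt s$.

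Finally $A_i=Y_k(\tau_k(A_i))$, and $Y_k$ jumps at rate at most $1$. Optional stopping between the minimum and the maximum of $\sigma'$ and $\tau_k(A_i)$ gives $\EE|Y_k(\sigma')-A_i|\le\EE|D_k(i,j)|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:walls}(ii)]
The upper bound is Corollary~\ref{cor:conj}. By Lemma~\ref{lem:critical} there is a critical pair $(i,j)$. Let $G'\in\DC_N$ have as edges the pairs $l<l'$ with $u_{l'}-u_l\le T$. By \eqref{eq:TGT}, $T_G=T_{G'}=T$ at $(\underline a,\underline p)$. So both functions equal $sT+O(1)$ at $(\underline A,\underline p)$. The vertex $i$ lies in the supports of $\pi^G$ and $\pi^{G'}$, and $b_G(i)<j\le b_{G'}(i)$. Hence
\[
R_G(\underline\tau_k,\underline\tau_{k-1})+R_{G'}(\underline\tau_k,\underline\tau_{k-1})\ge c\,|D_k(i,j)| .
\]
Adding \eqref{eq:deficit} for $G$ and $G'$ and using Lemma~\ref{lem:anti}, we get $sT-1/v\ge c'\sqrt s$ for large $s$. This is the required lower bound.
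\end{proof}

\section{Rules accumulating at the origin}\label{sec:general}

In this section we prove Theorem~\ref{thm:general}. When $a>0$, the inequalities follow from Theorem~\ref{thm:compare} and Lemma~\ref{lem:V}(ii) as in Corollary~\ref{cor:conj}. We therefore assume that $a=0$.

\subsection{The lower bounds}

Let $\mu_s$ be the law of $\lceil s\xi\rceil/s$. By Theorem~\ref{thm:compare} and Lemma~\ref{lem:V}(ii), $s\,v_{\mu^{[s]}}\ge V(\mu_s)$. By Lemma~\ref{lem:V}(i), $V(\mu_s)$ is finite and stays away from $0$. Suppose that $V(\mu_s)\to W<\infty$ along a sequence $s\to\infty$. By Proposition~\ref{prop:exist} and Lemma~\ref{lem:compact}, $\mu$ has a wave of speed $W$, so $W\ge V$. This proves that $\liminf s\,v_{\mu^{[s]}}\ge V$.

To show that $V\ge e\underline\ell$, we may assume that $V<\infty$ and take $0<\ell<\underline\ell$. Let $y$ be the wave of period $T=1/V$. By \eqref{eq:wave}, $y(t)\ge\frac T2F(y(t+T/2))$. So $y$ is positive everywhere, and $y(t+T/2)\le\frac2{\ell T}\,y(t)$ near $-\infty$. Hence $\lambda:=\liminf_{t\to-\infty}y'(t)/y(t)$ is finite. Near $-\infty$ we also have
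\[
\frac{y'(t)}{y(t)}\ge\ell\,\frac{y(t+T)}{y(t)}=\ell\exp\Bigl(\int_t^{t+T}\frac{y'}y\Bigr).
\]
Thus $\lambda\ge\ell e^{\lambda T}$. In particular $\lambda>0$ and $\lambda\ge e\ell\lambda T$, which gives $V\ge e\ell$.

\subsection{The upper bound}

Assume that $\overline\ell<\infty$, so that $\ell^*$ and $V$ are finite, and fix $W>\max(V,e\overline\ell)$. We will confine the particle system below a barrier moving at speed $W$. The barrier comes from a test function which is logarithmic near $0$.

\begin{lemma}\label{lem:glue}
There are $\alpha>1$ with $\alpha e^{1/\alpha}\,\overline\ell<W$ and a continuous non-decreasing function $h$ such that $\sup Jh<W$, $\max h=0$, $h$ is strictly increasing on $\{h<0\}$, and $h(x)-\alpha\log x$ is constant near $0$.
\end{lemma}

\begin{proof}
Pick $W'$ with $\max(V,e\overline\ell)<W'<W$. Let $h_0=u/T$, so that $Jh_0\equiv V$. By \eqref{eq:Jlog}, there is $\delta>0$ such that $J\log\le W'$ on $(0,\delta]$. For small $\eps,\eta>0$, define $\chi(x)=\min(1,\eta\log_+(\delta/x))$ and let $h$ be a primitive of
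\[
(1-\chi(x))\,h_0'(x)+\frac{\chi(x)+\eps}x .
\]
Fix $x$, and put $\theta=\chi(x)$ and $g=(1-\theta)h_0+\theta\log$. Since $J$ is convex and $\theta=0$ for $x\ge\delta$, we have $Jg(x)\le W'$. For every $b>0$,
\[
h(x)-h(b)=g(x)-g(b)+\eps\log\frac xb+\int_b^x(\chi(r)-\theta)\Bigl(\frac1r-h_0'(r)\Bigr)dr .
\]
As $\chi$ is non-increasing, the term involving $h_0'$ in the integral contributes a non-positive amount, both for $b<x$ and for $b>x$. As $\chi$ is $\eta$-Lipschitz in $\log x$, the other term contributes at most $\frac\eta2\log^2(x/b)$. Moreover $h'(r)\ge\eps/r$, so $1+h(x)-h(b)\le0$ for $b\ge e^{1/\eps}x$. Therefore
\[
\bigl(1+h(x)-h(b)\bigr)_+\le\bigl(1+g(x)-g(b)\bigr)_++\eps\log_+\frac xb+\frac\eta2\,\one_{b\le e^{1/\eps}x}\log^2\frac xb .
\]
Integrating and using $F(r)\le\ell^*r$, we find
\[
Jh(x)\le W'+\eps\ell^*+\frac\eta2\,\ell^*\bigl(2+\eps^{-2}e^{1/\eps}\bigr).
\]
Choose first $\eps$, then $\eta$, so that this bound is less than $W$ and $\alpha=1+\eps$ satisfies $\alpha e^{1/\alpha}\overline\ell<W$. Finally truncate $h$ by Lemma~\ref{lem:V}(iii) and subtract its maximum.
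\end{proof}

Write $\sup Jh=(1-\kappa)W$. Choose $\ell>\overline\ell$ such that $\rho:=\alpha e^{1/\alpha}\ell/W<1$. Choose $x_1>0$ such that on $(0,x_1]$ we have $F(x)\le\ell x$, $h<0$, and $h(x)-\alpha\log x$ is constant.

We realize the model with law $\mu^{[s]}$, sped up by $s$, using a Poisson process $\Pi$ of intensity $s\,dt\,\mu(db)$. In \eqref{eq:Y}, a point $(r,b)$ now counts if $sb\le Y_{k-1}(r-)$. Define the barrier by
\[
B_k(t)=s\,h^{-1}(Wt-k)\quad\text{if }Wt<k,\qquad B_k(t)=\infty\quad\text{otherwise}.
\]
Put $\widetilde Y_0=\infty$, and for $k\ge1$ let
\begin{align*}
\widetilde Y_k(t)&=\#\{(r,b)\in\Pi\mid r\le t,\ sb\le\min(\widetilde Y_{k-1}(r-),B_{k-1}(r))\},\\
Z_k(t)&=\#\{(r,b)\in\Pi\mid r\le t,\ sb\le B_{k-1}(r)\}.
\end{align*}
Then $\widetilde Y_k\le Z_k$, and $Z_k$ is an inhomogeneous Poisson process. If $B_k(t)=sx<\infty$, then
\begin{equation}\label{eq:meanZ}
\EE Z_k(t)\le\frac sW\int\bigl(1+h(x)-h(b)\bigr)_+\,\mu(db)\le(1-\kappa)B_k(t).
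\end{equation}
This controls $\widetilde Y_k$ where the barrier is high. Where it is low, we use the next estimate.

\begin{lemma}\label{lem:tip}
Let $n\ge0$, $k\ge1$ and $t\ge0$. If $B_k(t)\le sx_1e^{-n/\alpha}$, then $\EE\widetilde Y_k(t)\le\rho^nB_k(t)$.
\end{lemma}

\begin{proof}
For $n=0$ this follows from \eqref{eq:meanZ}. Let $n\ge1$. For $0\le r\le t$ we have $B_k(r)=e^{-W(t-r)/\alpha}B_k(t)$ and $B_{k-1}(r)=e^{1/\alpha}B_k(r)\le sx_1e^{-(n-1)/\alpha}$. In particular $k\ge2$, since $B_0=\infty$. So $\widetilde Y_k$ jumps at rate at most $\ell\,\widetilde Y_{k-1}$ on $[0,t]$, and by induction on $n$,
\[
\EE\widetilde Y_k(t)\le\ell\int_0^t\EE\widetilde Y_{k-1}(r)\,dr\le\ell\rho^{n-1}e^{1/\alpha}\,\frac\alpha W\,B_k(t)=\rho^nB_k(t).\qedhere
\]
\end{proof}

Let $K=\lceil\log^2s\rceil$ and fix $k\ge1$. Choose $\lambda>0$ such that $c:=\lambda-(1-\kappa)(e^\lambda-1)$ is positive. Apply the maximal inequality to the martingale $\exp(\lambda Z_k(t)-(e^\lambda-1)\EE Z_k(t))$. By \eqref{eq:meanZ}, the probability that $K\le B_k(t)<Z_k(t)$ for some $t$ is at most $e^{-cK}$.

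Next apply Lemma~\ref{lem:tip} with $n=\lfloor\alpha\log(sx_1/K)\rfloor$, at the time when $B_k=K$ if there is such a time $t\ge0$. The probability that $\widetilde Y_k$ becomes positive while $B_k\le K$ is at most $K\rho^n$, which is bounded by a negative power of $s$.

By a union bound, with probability $1-o(1)$ we have $\widetilde Y_k(t)\le B_k(t)$ for all $t\ge0$ and all $k\le K$. On this event $Y_k=\widetilde Y_k$ for $k\le K$, by induction on $k$. Then $Y_K(t)=0$ as long as $B_K(t)<1$, that is,
\[
\tau_K(1)\ge\frac{K+h(1/s)}W=(1-o(1))\,\frac KW .
\]
Lemma~\ref{lem:recursion} gives $1/(s\,v_{\mu^{[s]}})\ge\EE\tau_K(1)/K\ge(1-o(1))/W$. Since $W>\max(V,e\overline\ell)$ was arbitrary, the upper bound in Theorem~\ref{thm:general} follows.

\subsection{A counterexample}

It remains to construct the measure announced at the end of Theorem~\ref{thm:general}. We repeat, at infinitely many scales, a measure whose particle system is strictly faster than its liquid model.

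Let $\nu=\frac12(\delta_1+\delta_3)$. Consider the following four states of the infinite bin model with law $\nu$:
\begin{itemize}
\item[$\mathsf A$:] the front bin and the previous bin each hold one particle;
\item[$\mathsf B$:] the front bin holds one particle and the previous bin at least two;
\item[$\mathsf C$:] the front bin holds two particles;
\item[$\mathsf D$:] the front bin holds at least three particles.
\end{itemize}
The move $1$ sends $\mathsf A,\mathsf B,\mathsf C,\mathsf D$ to $\mathsf A,\mathsf A,\mathsf B,\mathsf B$, and the move $3$ sends them to $\mathsf B,\mathsf C,\mathsf D,\mathsf B$. The invariant law is $\frac1{11}(4,4,2,1)$. The front advances at every move $1$, and at a move $3$ only from $\mathsf D$. Thus $v_\nu=\frac12+\frac1{22}=\frac6{11}$.

Now define the probability measure
\[
\mu=\frac{99}2\sum_{n\ge1}100^{-n}\bigl(\delta_{100^{-n}}+\delta_{3\cdot100^{-n}}\bigr).
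\]
For $s=100^n$ we have $\mu^{[s]}\ge\frac{99}s\,\nu$. Deleting points of $\Pi$ in \eqref{eq:Y} can only decrease the $Y_k$, so $s\,v_{\mu^{[s]}}\ge99\,v_\nu=54$.

Let $h$ be the right-continuous step function with jumps at the atoms of $\mu$, given by $h(100^{-n})=-2n$ and $h(3\cdot100^{-n})=1-2n$. The supremum of $Jh$ is attained at an atom, and
\[
Jh(100^{-n})=\frac{99}2\Bigl(1+\sum_{l\ge1}\frac{4l+1}{100^l}\Bigr)<53,\qquad Jh(3\cdot100^{-n})=\frac{99}6\Bigl(3+\sum_{l\ge1}\frac{4l+3}{100^l}\Bigr)<51 .
\]
Hence $V(\mu)<53$. This completes the proof of Theorem~\ref{thm:general}.

\end{document}
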